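\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title{An Erd\H{o}s--Hajnal Theorem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every permutation of length $n$ has a separable subsequence of length at least $\sqrt n$, and a random permutation has none much longer. We prove that forbidding any one pattern raises this to order $n^{1/2+\epsilon}$, and that the best $\epsilon$ for patterns of length $k$ is $k^{-1/4+o(1)}$. It follows that a permutation whose separable subsequences have length $O(\sqrt n)$ contains every pattern of length $(\log n)^{4-o(1)}$, where the exponent $4$ is sharp. The proof also gives a characterization of permutation quasirandomness.
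\end{abstract}

\section{Introduction}

Erd\H{o}s and Hajnal \cite{EH} proposed that excluding one induced subgraph should force a graph to contain far larger structured sets than a random graph does. Their conjecture may be stated for cliques and independent sets or, equivalently, for induced cographs. A companion theorem of Pr\"omel and R\"odl \cite{PR} says that a graph whose cliques and independent sets are as small as those of a random graph, up to a constant factor, contains every graph of order $c\log n$ as an induced subgraph.

Cooper \cite{Co} called for an extremal theory of permutations parallel to that of graphs, and the first problem on his list is to describe the permutations that avoid a given pattern $\tau$. He showed that they have nearly monotone subsets of linear size, and compared this with the Erd\H{o}s--Szekeres Theorem \cite{ES}. Monotonicity, however, does not detect avoidance. Nearly monotone linear subsets exist in every permutation, by the positive fraction theorem of Suk and Zeng \cite{SZ}, and the Erd\H{o}s--Szekeres bound $\sqrt n$ is attained by permutations that avoid $231$. Vatter \cite{Va} found linear monotone subsequences when both a layered and a colayered pattern are excluded. For arbitrary $\tau$ there are the decompositions of Guillemot and Marx \cite{GM} and of Bonnet, Bourneuf, Geniet and Thomass\'e \cite{BBGT}, whose complexity grows with $\tau$.

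The counterparts of cographs are the separable permutations. Without an avoidance hypothesis they give only a constant factor over $\sqrt n$; see Bouvel, Rossin and Vialette \cite{BRV}. Our main result (Theorem \ref{main}) is that avoiding any pattern gives a power of $n$. We also answer the following questions.
\begin{enumerate}
\item How large is the gain in the exponent? It is $k^{-1/4+o(1)}$ both for the worst pattern of length $k$ and for almost every one.
\item Can the separable permutations be replaced by a smaller class? They cannot.
\item What must a permutation contain if its separable subsequences have length $O(\sqrt n)$? It contains all patterns of length $(\log n)^{4-o(1)}$, but may miss one of length $O(\log^4 n)$.
\end{enumerate}

As in \cite{APPRS}, we build the structured set by recursion on blocks. A median cut produces two separated blocks, each with a quarter of the points, and this gives exactly the exponent $1/2$. We must beat that recursion by a constant factor over a long range of scales, so we cannot afford to lose constant factors on the way.

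Section \ref{sepsec} states the required gain and derives the main theorem from it. Section \ref{expsec} determines the exponent, with the help of known bounds on pattern-avoiding matrices, and Section \ref{unisec} treats universality. Section \ref{quasisec} shows that the median recursion is optimal only for quasirandom permutations. Section \ref{proofsec} uses this to prove the gain.

\section{Separability}\label{sepsec}

We identify a permutation with its plot. Patterns have length at least two, and logarithms are natural unless a base is shown. The direct sum $\pi\oplus\rho$ places $\rho$ above and to the right of $\pi$, and the skew sum $\pi\ominus\rho$ places it below and to the right. A permutation is {\it separable} if it can be built from single points by these operations. Equivalently, it avoids $2413$ and $3142$. There are at most $6^\ell$ separable permutations of length $\ell$. Write $s(\sigma)$ for the greatest length of a separable subsequence of $\sigma$.

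All rectangles are axis-parallel, and rectangles or intervals are called disjoint if their interiors are. A finite family of rectangles is {\it separable} if its projections on each axis are disjoint and the permutation given by its two orders is separable. It is an increasing or decreasing {\it chain} if that permutation is monotone. Replacing each member of a separable family by a separable family inside it gives a separable family.

Given a measure $\mu$, the {\it value} of a family is $\sum_R\sqrt{\mu(R)}$. Let $V_r(Q)$ be the supremum of the values of separable families with at most $r$ members in the rectangle $Q$. Thus $V_r(Q)\ge\sqrt{\mu(Q)}$. An {\it $m\times m$ grid} is a partition of $Q$ into cells by $m-1$ vertical and $m-1$ horizontal lines. The proof of our first theorem occupies Sections \ref{quasisec} and \ref{proofsec}.

\begin{theorem}[Separable Gain]\label{gain}
There are absolute constants $\gamma,\eta\in(0,1/4]$ and $C\in\mathbb N$ with the following property. Let $m\ge2$ be a power of $2$, and let $\mu$ be a probability measure with positive density on a rectangle $Q$. If every $m\times m$ grid has at most $\gamma m^2$ cells of mass at least $m^{-C}$, then $V_{m^C}(Q)\ge1+\eta$.
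\end{theorem}

Let $\ex(m,\tau)$ be the largest number of ones in an $m\times m$ zero-one matrix whose ones contain no copy of $\tau$. Averaging over submatrices shows that $\ex(m,\tau)/m^2$ is nonincreasing, and Marcus and Tardos \cite{MT} proved that $\ex(m,\tau)=O_\tau(m)$. With $\gamma$ as above, define
$$
N(\tau)=\min\{m:\ex(m,\tau)\le\gamma m^2\}.
$$
A single row of ones avoids $\tau$, so $N(\tau)\ge4$.

\begin{theorem}[Permutation Erd\H{o}s--Hajnal]\label{main}
There is an absolute constant $c_0>0$ such that every $\tau$-avoiding permutation $\sigma$ of length $n$ satisfies
$$
s(\sigma)\ge\tfrac12\,n^{1/2+c_0/\log N(\tau)}.
$$
\end{theorem}

\begin{proof}
Choose a power of two $m\in[N(\tau),2N(\tau))$, and put $n_0=(6m^C/\eta)^2$ and $\epsilon=c_0/\log N(\tau)$. For a small enough absolute $c_0$ we have $n_0^\epsilon\le2$ and $m^{2C\epsilon}\le1+\eta/2$. We use induction on $n$. For $n\le n_0$, the Erd\H{o}s--Szekeres bound suffices.

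Let $n>n_0$. Spread a unit mass uniformly over the unit square of each point of $\sigma$, and one further unit uniformly over $[0,n]^2$. Call the resulting measure $\mu$. The boundary of a rectangle $R$ cuts at most four of the unit squares, so $R$ contains at least $\mu(R)-5$ of them whole. In particular, a grid cell of mass at least $m^{-C}(n+1)$ contains one. Such cells therefore form a $\tau$-avoiding matrix, and there are at most $\gamma m^2$ of them.

By Theorem \ref{gain}, some separable family $R_1,\dots,R_r$ with $r\le m^C$ has value at least $(1+\eta)\sqrt n$. If $R_j$ contains $n_j$ whole squares, then
$$
\sum_j\sqrt{n_j}\ge(1+\eta)\sqrt n-3m^C\ge(1+\eta/2)\sqrt n.
$$
Since $\sum n_j\le n$, every $n_j$ is less than $n$. Separable subsequences in the $R_j$ combine to a separable subsequence of $\sigma$. By induction and convexity,
$$
2s(\sigma)\ge\sum_j n_j^{1/2+\epsilon}\ge r^{-2\epsilon}\Big(\sum_j\sqrt{n_j}\Big)^{1+2\epsilon}\ge n^{1/2+\epsilon}.
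$$
\end{proof}

No class that omits a separable permutation can take the place of the separable permutations here, even when $\tau=2413$.

\begin{prop}
For every separable $\pi$, there are separable permutations of arbitrarily large length $n$ whose $\pi$-avoiding subsequences have length $O_\pi(\sqrt n\,(\log n)^{|\pi|})$.
\end{prop}

\begin{proof}
Let $\sigma_0$ be a point, and let $\sigma_h$ be the direct sum of two copies of $\sigma_{h-1}$ for odd $h$ and their skew sum for even $h$. Let $a_\pi(h)$ be the greatest length of a $\pi$-avoiding subsequence of $\sigma_h$, which is $0$ when $\pi$ is a point. Always $a_\pi(h)\le2a_\pi(h-1)$. If $\pi=\pi_1\oplus\pi_2$ and $h$ is odd, then such a subsequence avoids $\pi_1$ in the first copy or $\pi_2$ in the second. Hence
$$
a_\pi(h)\le a_\pi(h-1)+\max\{a_{\pi_1}(h-1),a_{\pi_2}(h-1)\}.
$$
The same holds for a skew sum and even $h$. Induction on $|\pi|$ gives $a_\pi(h)=O_\pi(h^{|\pi|}2^{h/2})$.
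\end{proof}

\section{The Exponent}\label{expsec}

Let $s_\tau(n)$ be the minimum of $s(\sigma)$ over $\tau$-avoiding permutations of length $n$, and set
$$
\epsilon(\tau)=\liminf_{n\to\infty}\frac{\log s_\tau(n)}{\log n}-\frac12.
$$
Write $L(\tau)$ for the Stanley--Wilf limit, the exponential growth rate of the number of $\tau$-avoiding permutations, and $c(\tau)=\sup_m\ex(m,\tau)/m$ for the F\"uredi--Hajnal limit. We use four known results.
\begin{itemize}
\item[(A)] $L(\tau)=O(c(\tau)^2)$ and $c(\tau)=O(L(\tau)^{9/2})$ (Cibulka \cite{Ci}).
\item[(B)] If $1/u<q<1$ and $\ex(u,\tau)<qu^2$, then $c(\tau)\le2u^{3+\lceil\log u/\log(1/q)\rceil}$ (Cibulka and Kyn\v{c}l \cite[Theorem 1.5]{CK}).
\item[(C)] For large $k$ there are $u$ and $\beta$, with $\log u\le e^{O(\sqrt{\log k})}$ and $1/\beta\le\sqrt k\,e^{O(\sqrt{\log k})}$, such that every $u\times u$ zero-one matrix with at most $\beta u^2$ zeros contains every pattern of length $k$ (Geneson \cite[Section 5]{Ge}).
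\item[(D)] For large $k$, all but a fraction $2^{-k}$ of the patterns of length $k$ have $\log L(\tau)=\Omega(\sqrt k)$ (Geneson \cite[Section 1]{Ge}, refining the construction of Fox \cite{Fo}).
\end{itemize}
Clearly $N(\tau)\le\lceil c(\tau)/\gamma\rceil$. Combining this with (A), and with (B) for $u=N(\tau)$ and $q=1/2$, gives
\begin{equation}\label{NL}
\Omega\big(\sqrt{\log L(\tau)}\big)\le\log N(\tau)\le O(\log L(\tau))\qquad(|\tau|\ge3).
\end{equation}

The next lemma finds a nearly complete block matrix inside a matrix of density $\gamma$. Its square root comes from choosing a scale on each axis independently, a device that also appears in \cite[Lemma 4]{Ge}.

\begin{lemma}\label{window}
Let $0<\beta<1$. If every $u\times u$ zero-one matrix with at most $\beta u^2$ zeros contains $\tau$, then $\log N(\tau)=O(\beta^{-1/2}\log u)$.
\end{lemma}

\begin{proof}
Put $b=2u$, $D=\log(1/\gamma)$ and $r=\lceil400D/\sqrt\beta\rceil$. We show that a matrix of order $b^r$ and density greater than $\gamma$ contains $\tau$. Let $(X,Y)$ be the position of a uniformly random one. Let $X_i,Y_j$ be the base $b$ digits, most significant first, and put $Z_{ij}=(X_{<i},Y_{<j})$. Since $H(X,Y)\ge2r\log b-D$, the chain rule for entropy gives
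$$
\sum_{i,j}I(X_i;Y_j\mid Z_{ij})=I(X;Y)\le D
$$
and, for each $j$,
$$
\sum_i\big(\log b-H(X_i\mid Z_{ij})\big)\le r\log b-H(X\mid Y)\le D.
$$
The latter also holds with the axes exchanged. By Markov's inequality, we can fix $i$, $j$ and a value of $Z_{ij}$ so that, conditionally, $X_i$ and $Y_j$ have mutual information at most $4D/r^2$ and each has entropy at least $\log b-4D/r$.

By Pinsker's inequality, each digit is within $1/10$ of uniform in total variation. Each therefore has $u$ values of probability at least $1/(4u)$. Suppose that $z$ of the resulting $u^2$ pairs have probability zero. The product of the marginals gives these pairs mass $w\ge z/(16u^2)$, and the mutual information is at least $-\log(1-w)\ge w$. Hence $z\le64Du^2/r^2\le\beta u^2$. The remaining pairs contain $\tau$. They correspond to nonzero blocks of the matrix, and choosing a one in each block gives a copy of $\tau$.
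\end{proof}

\begin{lemma}\label{sample}
There is an absolute constant $K$ such that, whenever $Kr^2\le N(\tau)$, some $\tau$-avoiding permutation $\rho$ of length $r$ has $s(\rho)\le K\sqrt r$.
\end{lemma}

\begin{proof}
Take a $\tau$-avoiding matrix of order $m=N(\tau)-1$ and density greater than $\gamma$, and sample $r$ of its ones independently. The probability that two share a row or column is at most $r^2/(\gamma m)$, which is less than $1/2$ for large $K$. The expected number of $\ell$-subsets of the sample that form a separable permutation is at most
$$
\binom r\ell\frac{\ell!\binom m\ell^2 6^\ell}{(\gamma m^2)^\ell}\le\Big(\frac{6e^2r}{\gamma\ell^2}\Big)^\ell.
$$
This is less than $1/2$ when $\ell=\lceil10\sqrt{r/\gamma}\rceil$.
\end{proof}

An {\it interval} of a permutation is a set of points that are consecutive in both position and value. A permutation is {\it simple} if its proper intervals have at most one point.

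\begin{theorem}\label{exponent}
\mbox{}
\begin{enumerate}
\item If $\tau$ is simple and has length at least $4$, then $\epsilon(\tau)=\Theta(1/\log N(\tau))$. In particular, $1/\epsilon(\tau)$ lies between $\Omega(\sqrt{\log L(\tau)})$ and $O(\log L(\tau))$.
\item Every $\tau$ of length $k$ has $\epsilon(\tau)\ge k^{-1/4}e^{-O(\sqrt{\log k})}$.
\item All but $o(k!)$ patterns of length $k$ have $\epsilon(\tau)=O(k^{-1/4})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound in part 1 is Theorem \ref{main}. For the upper bound we may assume that $N(\tau)$ is large, as $\epsilon(\tau)\le1/2$. Take $\rho$ from Lemma \ref{sample} with $r=\lfloor\sqrt{N(\tau)/K}\rfloor$. Put $\rho_1=\rho$, and obtain $\rho_{h+1}$ by replacing each point of $\rho$ with a copy of $\rho_h$. Since $\tau$ is simple, every $\rho_h$ avoids it. A separable subsequence of $\rho_{h+1}$ meets at most $s(\rho)$ of the copies, so $s(\rho_h)\le(K\sqrt r)^h$. Thus $\epsilon(\tau)\le\log K/\log r$. The comparison with $L(\tau)$ is (\ref{NL}).

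Lemma \ref{window} and (C) give
\begin{equation}\label{Nk}
\log N(\tau)\le k^{1/4}e^{O(\sqrt{\log k})},
\end{equation}
and part 2 follows from Theorem \ref{main}.

For part 3, the expected number of intervals of size $\ell$ in a random $\tau$ is $(k-\ell+1)^2/\binom k\ell$. With probability $1-o(1)$, therefore, $\tau$ has no proper interval of size at least $3$ and has $j\le\log k$ intervals of size $2$. Contracting these gives a simple pattern $\tau'$ of length $k-j$ contained in $\tau$. Each $\tau'$ arises from at most $(2k)^j$ patterns $\tau$. So the number of $\tau$ for which $\tau'$ is an exception to (D) is at most
$$
\sum_{j\le\log k}(2k)^j\,2^{-(k-j)}(k-j)!=o(k!).
$$
For the others, part 1 gives $\epsilon(\tau)\le\epsilon(\tau')=O(k^{-1/4})$.
\end{proof}

\section{Universality}\label{unisec}

Following \cite{Co}, call a permutation {\it $k$-universal} if it contains every pattern of length $k$. Here is the counterpart of the Pr\"omel--R\"odl Theorem.

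\begin{prop}
For fixed $A$, every permutation $\sigma$ of length $n$ with $s(\sigma)\le A\sqrt n$ is $(\log n)^{4-o(1)}$-universal. On the other hand, for every large $n$ some $\sigma$ of length $n$ with $s(\sigma)\le K\sqrt n$ avoids a pattern of length $O(\log^4n)$.
\end{prop}

\begin{proof}
If $\sigma$ avoids a pattern of length $k$, then Theorem \ref{main} and (\ref{Nk}) give $\log n\le\log(2A)\,k^{1/4}e^{O(\sqrt{\log k})}$. This proves the first assertion. By (D) and (\ref{NL}), some $\tau$ of length $O(\log^4n)$ has $N(\tau)\ge Kn^2$. Now apply Lemma \ref{sample}.
\end{proof}

\section{Quasirandomness}\label{quasisec}

Let $\mu$ have atomless marginals, and let $Q$ be a rectangle of positive mass. The {\it rank coordinates} of $Q$ are the two marginal distribution functions of the normalized restriction of $\mu$ to $Q$. They carry this restriction to a probability measure on $[0,1]^2$ with uniform marginals. The {\it discrepancy} of $Q$ is the largest difference between the mass and the area of a rectangle in these coordinates. A sequence of permutations is quasirandom in the sense of \cite{Co} exactly when the measures obtained by spreading each point over its unit square have discrepancy $o(1)$.

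\begin{theorem}\label{quasi}
A sequence of measures with atomless marginals on rectangles $Q$ has discrepancy $o(1)$ if and only if $V_r(Q)=(1+o(1))\sqrt{\mu(Q)}$ for every fixed $r$.
\end{theorem}

We begin with two observations. First, every square $[x,x+a]\times[y,y+a]$ in $[0,1]^2$ has a {\it completion}: at most three further squares that form with it a separable family of total side length $1$. After a half-turn we may assume that $z=x+y+a\le1$, and then we take
$$
[0,x]\times[y+a,z],\qquad[x+a,z]\times[0,y],\qquad[z,1]^2.
$$

Second, suppose that a rectangle of mass $1$ contains no separable family of value greater than $1$. Let a vertical and a horizontal half-plane contain masses $u$ and $v$ of it, and let their intersection contain mass $F$. Two opposite quadrants form a separable family, so $\sqrt{u-F}+\sqrt{v-F}\le1$. This has the following consequences.
\begin{itemize}
\item[(F1)] If $u,v\ge1/2$, then $F\ge\min(u,v)-1/4$. Moreover $F>1/4$ unless $u=v=1/2$.
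\item[(F2)] If $0\le g\le1/2$, $u\ge1/2+g$ and $v\ge1/2-g$, then $F\ge1/4-g^2$.
\end{itemize}
A {\it median} of a rectangle is an axis-parallel line that halves its mass. By (F1), a vertical and a horizontal median cut such a rectangle into four parts of equal mass.

\begin{lemma}\label{four}
Let a rectangle $Z$ be divided by a $2\times2$ grid into cells of mass $1$. Suppose that separable families have value at most $1$ in each cell and at most $2$ in $Z$. Then two cells in the same column have the same vertical medians, and two cells in the same row have the same horizontal medians.
\end{lemma}

\begin{proof}
There are four pairs of adjacent cells. A {\it cut} of a pair is an axis-parallel line crossing both cells, together with an assignment of its two sides to the two cells. Given a cut of each pair, each cell keeps the intersection of its two sides. The four rectangles obtained have disjoint projections. If they are not separable, then reversing the assignment in any one cut makes them so, because this changes the parity of the permutation and both $2413$ and $3142$ are odd.

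Cut each pair along a median of its union. The sides can be assigned so that both cells keep mass $1/2+g$, for some $g\ge0$ depending on the pair. Call a pair with the least $g$ {\it special}, and let $g$ now denote this least value.

If $g>1/4$, discard one cell and its two cuts. The three remaining rectangles are separable, and by (F1) their value is at least $2\sqrt{3/4}+\sqrt{1/2}>2$. If $0<g\le1/4$, use all four cuts, reversing the special one if necessary. By (F1) and (F2), the value is at least
$$
\sqrt{1+4g}+\sqrt{1-4g^2}>(1+g)+(1-g)=2.
$$
Both cases are impossible. So $g=0$, and the special cut gives mass $1/2$ to each of its cells in either direction.

Suppose that the cells of another pair have different sets of medians. This pair has a cut giving mass $1/2$ to one cell and more than $1/2$ to the other. Use this cut, and direct the special cut so that the family is separable. By (F1), all four rectangles have mass at least $1/4$ and one has more, a contradiction. Hence the medians agree in the three other pairs. Any of these pairs can now serve as the special one, so the medians agree in the fourth pair as well.
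\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Normalize the mass to $1$ and use rank coordinates. If the discrepancy is $\delta$, then Cauchy--Schwarz gives $V_r(Q)\le1+r\sqrt\delta$.

For the converse, recall that measures with uniform marginals form a weakly compact set, in which weak convergence is uniform on rectangles. It therefore suffices to show that such a measure $\mu$ is Lebesgue measure if all its separable families have value at most $1$.

We show by induction that every dyadic square of side $2^{-j}$ has mass $4^{-j}$. The case $j=1$ follows from (F1). Assume the statement for $j$. A square made of cells of this dyadic grid has a completion made of such cells, so separable families inside it have value at most its side. After scaling, Lemma \ref{four} applies to every $2\times2$ block of cells. Thus all cells in a column have the same vertical medians. Any such line halves the mass of the column, so it is the middle line of the column. The same holds for rows, and (F1) gives the statement for $j+1$.
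\end{proof}

\section{The Proof of Theorem \ref{gain}}\label{proofsec}

Suppose that the theorem is false. For each $i\ge4$, choose a counterexample $(\mu_i,m_i)$ with $\gamma=\eta=1/i$ and $C=i$. Some cell of any grid has mass at least $m_i^{-2}$, so $m_i^2\ge i$. We suppress $i$, and $o(1)$ refers to $i\to\infty$.

Consider any sequence of measures $\mu$ with positive density on rectangles $Q$. Call it {\it tight} if $V_{m^C}(Q)=(1+o(1))\sqrt{\mu(Q)}$ for every fixed $C$. Call it {\it sparse} if, for every fixed $C$, every $m\times m$ grid has $o(m^2)$ cells of mass at least $m^{-C}\mu(Q)$. Call it {\it critical} if it is both. The counterexamples are critical, and we will show that no critical sequence exists. Sparseness passes to subrectangles of relative mass $m^{-O(1)}$.

We call the members of a family tight if every choice of one member for each $i$ gives a tight sequence. An estimate proved for all tight sequences then holds uniformly over the family, since we may choose a worst member for each $i$. The same applies to critical families. We also use the usual diagonal argument to let an auxiliary parameter tend to $0$ or $\infty$ sufficiently slowly. In the lemmas below we normalize so that $\mu(Q)=1$ and $Q=[0,1]^2$ in rank coordinates $(x,y)$.

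Cutting a rectangle along its two medians produces four {\it children}. The rectangles obtained from $Q$ by $j$ rounds of this operation are the {\it boxes of depth $j$}.

\begin{lemma}\label{basic}
Suppose that $Q$ is tight.
\begin{enumerate}
\item The discrepancy of $Q$ is $o(1)$, and squares of fixed side in $Q$ are tight.
\item If $Z$ is an $a\times b$ rectangle at distance at least $d\ge\max(a,b)$ from the boundary, then for fixed $C$, uniformly in $Z$,
$$
V_{m^C}(Z)\le\frac{a+b}2+\frac{a^2+b^2}d+o(1).
$$
\item From a separable family with $m^{O(1)}$ members and value $1-o(1)$, one can discard value $o(1)$ so that the remaining members are tight and have mass $m^{-O(1)}$.
\item From a partition of $Q$ into boxes of depth at most $\log_2m$, one can discard mass $o(1)$ so that the remaining boxes are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Theorem \ref{quasi} and the existence of completions.

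For part 2, let $(x,y)$ be the lower left corner of $Z$. After a half-turn we may assume that $z=x+y\le1$. The rectangles $[0,x]\times[y+b,z]$, $[x+a,z]\times[0,y]$ and $[z,1]^2$ form a separable family with $Z$. Up to $o(1)$, their value is
$$
\sqrt{x(x-b)}+\sqrt{y(y-a)}+1-z\ge1-\frac{a+b}2-\frac{a^2+b^2}d.
$$
Now use the tightness of $Q$.

For part 3, tightness gives $\sum_R(V_{m^C}(R)-\sqrt{\mu(R)})=o(1)$ for every fixed $C$, and hence for some $C\to\infty$. The terms are nonnegative, so Markov's inequality applies. If there are $r$ members, those of mass less than $1/(mr^2)$ have total value $o(1)$.

For part 4, opposite children of a box $R$ have equal masses, say $a$ for one pair and $b$ for the other. Each pair is separable, so summing over the four children $R'$ gives
$$
\sum_{R'}\sqrt{\mu(R')}\,V_r(R')\le(\sqrt a+\sqrt b)\,V_{2r}(R)\le\sqrt{\mu(R)}\,V_{2r}(R).
$$
By iteration, the sum of $\sqrt{\mu(R)}\,V_r(R)$ over the partition is at most $V_{mr}(Q)$. Thus $\sum_R\mu(R)\big(V_{m^C}(R)/\sqrt{\mu(R)}-1\big)=o(1)$, and we conclude as before.
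\end{proof}

The next lemma is the main step. Its functions $T$ and $T'$ are weighted versions of the two labels in Seidenberg's proof \cite{Se} of the Erd\H{o}s--Szekeres Theorem. Its inequality $4pq\ge1$ is a form of the Hamilton--Jacobi equation for longest chains; see \cite{CEH}. We use the fact that a function on an open rectangle which is monotone in each variable is differentiable almost everywhere \cite{CC}.

\begin{lemma}\label{tiles}
Let $Q$ be critical, and let $\nu$ be an atomless probability measure on its vertical side, possibly depending on $i$. There are functions $T,T'$ on $Q$ and disjoint rectangles, called tiles, of total mass $1-o(1)$, such that the following hold uniformly.
\begin{enumerate}
\item $T$ is nondecreasing in both variables, and $T'$ is nondecreasing in $x$ and nonincreasing in $y$. Also $T=(x+y)/2+o(1)$ and $T'=(x-y)/2+o(1)$.
\item Each tile $R$ has diameter $o(1)$, discrepancy $o(1)$ and mass at least $m^{-3}$. In the rank coordinates $(u,v)$ of $R$, there are constants $t_R,t'_R$ with
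$$
\frac{T-t_R}{\sqrt{\mu(R)}}=\frac{u+v}2+o(1),\qquad\frac{T'-t'_R}{\sqrt{\mu(R)}}=\frac{u-v}2+o(1).
$$
\item Each tile is labelled narrow or short. A narrow tile has width $o(\sqrt{\mu(R)})$. The $y$-projection of a short tile has $\nu$-measure $o(\sqrt{\mu(R)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\lambda>0$. We obtain the assertions with errors that tend to zero with $\lambda$; letting $\lambda\to0$ slowly then proves the lemma. Let $\bar\nu$ be the average of $\nu$ and Lebesgue measure. The {\it height} of a rectangle will mean the $\bar\nu$-measure of its $y$-projection, and $\alpha$ will denote the measure $dx\times\bar\nu$.

\medskip\noindent{\it Step 1: dense boxes.}
Let $R_j$ be the box of depth $j$ containing a $\mu$-random point. The three sequences
$$
2^j\operatorname{width}(R_j),\qquad2^j\operatorname{height}(R_j),\qquad4^{-j}/\mu(R_j)
$$
are nonnegative martingales starting at $1$. Call a box {\it regular} if all three quantities are at most $1/\lambda$ for it and for its ancestors. By the maximal inequality, all the $R_j$ are regular with probability at least $1-3\lambda$.

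Call a box {\it dense} if $\alpha(R)\le\lambda\mu(R)$. Partition $Q$ by subdividing until a box is dense or has depth $\log_2m$. We claim that the regular boxes of this partition that are not dense have mass $o(1)$. Use the grid whose cells have width and height $1/m$. Its cells of mass less than $m^{-3}$ carry mass $o(1)$, and by sparseness there are $o(m^2)$ others. The boxes in question have width and height at most $1/(\lambda m)$, so those meeting the latter cells have total $\alpha$-measure $o(1)$. Since they are not dense, they also have mass $o(1)$. This proves the claim.

By parts 1 and 4 of Lemma \ref{basic}, a box of fixed depth $j$ has sides $2^{-j}+o(1)$ and is not dense, and all but $o(1)$ of the mass of the partition lies in tight boxes. Hence there is a family $\cG$ of regular, dense, tight boxes of the partition, with total mass $1-O(\lambda)$, each of diameter $o(1)$ and at distance at least $\lambda$ from the boundary. Each has mass at least $\lambda/m^2$, and their total $\alpha$-measure is at most $\lambda$.

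\medskip\noindent{\it Step 2: the functions.}
Call a rectangle {\it admissible} if it lies in a member of $\cG$ and has mass at least $m^{-4}$. Let $T(x,y)$ be the supremum of
$$
\frac{x_0+y_0}2+\sum_{R\in\cA}\sqrt{\mu(R)}
$$
over $0\le x_0\le x$, $0\le y_0\le y$, and increasing chains $\cA$ of admissible rectangles in $[x_0,x]\times[y_0,y]$. The empty chain is allowed. Then $T$ is nondecreasing, $T\ge(x+y)/2$, and $T$ grows by at least $\sqrt{\mu(R)}$ from the lower left to the upper right corner of an admissible $R$.

To bound $T$ above, fix a small $\zeta>0$. Group the members of $\cA$ by the integer part of $(x'+y')/\zeta$, where $(x',y')$ is the lower left corner. There are $O(1/\zeta)$ groups, and their bounding rectangles form an increasing chain, each with sides summing to at most $\zeta+o(1)$. By part 2 of Lemma \ref{basic}, the value of $\cA$ is at most
$$
(x-x_0+y-y_0)/2+O(\zeta/\lambda)+o(1).
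$$
As $\zeta$ is arbitrary, $T=(x+y)/2+o(1)$. Define $T'$ in the same way with $1-y$ in place of $y$, and subtract $1/2$.

\medskip\noindent{\it Step 3: bounded oscillation.}
Write $\osc(R)$ for the oscillation of $T$ on $R$. We show that the members of $\cG$ with $\osc(R)>M\sqrt{\mu(R)}$ have total mass $O_\lambda(1/M)$. For this step, use the coordinates $(x,\bar\nu[0,y])$, in which $\alpha$ is area. Extend $T$ to the plane by taking its value at the nearest point of $Q$.

If such an $R$ has depth $j$, then by regularity its parent lies in a square $B$ of side $\ell=2^{1-j}/\lambda=o(1)$, and $\osc(B)\ge M\lambda^{3/2}\ell/2$. Let $3B$ be the concentric square of side $3\ell$. On each line of slope $1$ at horizontal distance at most $\ell$ from the center, $T$ increases by at least $\osc(B)$ within $3B$. On a whole line it increases by at most $2$. Integrating over lines shows that $\sum\ell\,\osc(B)=O(1)$ for any collection in which the $3B$ are disjoint. Thus $\sum\ell^2=O_\lambda(1/M)$ for every such collection.

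By the Vitali covering lemma, the union of the parents has $\alpha$-measure $O_\lambda(1/M)$. The maximal parents are disjoint and not dense, so the union has mass $O_\lambda(1/M)$ too. The same argument applies to $T'$. Fix $M=M(\lambda)$ large, and discard members of $\cG$ of mass at most $\lambda$, so that both functions have oscillation at most $M\sqrt{\mu(R)}$ on each remaining $R$.

\medskip\noindent{\it Step 4: linear approximation.}
We claim that there is $a=a(\lambda)>0$ such that, for large $i$, each remaining member of $\cG$ contains disjoint rectangles $S$ with the following properties. Each has relative mass at least $a$, together they carry a fraction at least $1-2\lambda$ of the mass, and in the rank coordinates of $S$,
\begin{equation}\label{linear}
\left|\frac{T-t_S}{\sqrt{\mu(S)}}-\kappa(u+v)\right|,\ \left|\frac{T'-t'_S}{\sqrt{\mu(S)}}-(\kappa_1u-\kappa_2v)\right|\le\lambda^2\min(1,\kappa_1,\kappa_2).
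\end{equation}
Here the slopes are positive constants depending on $S$, with $\kappa\ge1/2$ and $\kappa_1\kappa_2\ge1/4$.

Otherwise there is a sequence of members $R$ for which this fails with $a\to0$. Express $T$ and $T'$ in the rank coordinates of $R$, subtract their minima, and divide by $\sqrt{\mu(R)}$. By Step 3, a subsequence converges at rational points to bounded monotone functions $f$ and $f'$. Since $R$ has discrepancy $o(1)$, Step 2 shows that $f$ grows by at least $\sqrt{gh}$ across every rational $g\times h$ rectangle. At almost every point, then, $f$ has a gradient $(p,q)$ satisfying $pg+qh\ge\sqrt{gh}$ for all $g,h\ge0$. This means that $p,q>0$ and $4pq\ge1$. Likewise $f'$ has a gradient $(p',-q')$ with $p',q'>0$ and $4p'q'\ge1$.

Center rectangles at such a point with sides $g,h$ satisfying $pg=qh$. After rescaling to the unit square and dividing by $\sqrt{gh}$, the two linear parts have the form in (\ref{linear}), with $\kappa=\sqrt{pq}$ and $\kappa_1\kappa_2=p'q'$. If the rectangle is small enough, the errors on a neighborhood of it are less than a quarter of the allowance in (\ref{linear}). By Vitali's covering theorem, finitely many disjoint rectangles of this kind cover area at least $1-\lambda$. Monotonicity and convergence on a fine rational grid transfer the estimates to the functions of the subsequence. Since the discrepancy of $R$ is $o(1)$, the rescaled coordinates agree with rank coordinates up to $o(1)$, and relative masses agree with areas up to $o(1)$. This contradicts the choice of the sequence and proves the claim.

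The rectangles $S$ have discrepancy $o(1)$, and mass at least $a\lambda/m^2\ge m^{-3}$ for large $i$.

\medskip\noindent{\it Step 5: the slopes.}
Let $A_S$ be the approximation to $(T,T')$ given by (\ref{linear}). It is affine in the rank coordinates of $S$. The parallelograms $A_S([\lambda,1-\lambda]^2)$ are pairwise disjoint. Indeed, suppose that $A_S(P)=A_{S'}(P')$ for points $P,P'$ in the inner parts of distinct $S,S'$. Assume that $P'$ lies weakly above and to the right of $P$; the other cases follow by exchanging the points or using $T'$. By (\ref{linear}), $T$ exceeds the first coordinate of $A_S(P)$ where the segment $PP'$ leaves $S$, and is less than it where the segment enters $S'$. This contradicts monotonicity.

By Step 2, the parallelograms lie within $o(1)$ of a square of area $1/2$. Comparing areas gives
$$
(1-2\lambda)^2\sum_S\mu(S)\,\kappa(\kappa_1+\kappa_2)\le\tfrac12+o(1).
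$$
Every factor $\kappa(\kappa_1+\kappa_2)$ is at least $1/2$, and $\sum\mu(S)=1-O(\lambda)$. After discarding mass $O(\sqrt\lambda)$, each factor is at most $1/2+\sqrt\lambda$, so all three slopes are $1/2+O(\lambda^{1/4})$.

Finally, $\sum\alpha(S)\le\lambda$. After discarding further mass at most $\sqrt\lambda$, we have $\alpha(S)\le\sqrt\lambda\,\mu(S)$ for each $S$. Then the width or the height of $S$ is at most $\lambda^{1/4}\sqrt{\mu(S)}$. Since $\nu\le2\bar\nu$, the remaining rectangles are the required tiles.
\end{proof}

Level sets now give chains. For a tile $R=[x_0,x_1]\times[y_0,y_1]$ and a real $t$, define its {\it piece} $R_t=X_t\times Y_t$ by
\begin{align*}
X_t&=\{x\in[x_0,x_1]:T(x,y_0)\le t<T(x,y_1)\},\\
Y_t&=\{y\in[y_0,y_1]:T(x_0,y)\le t<T(x_1,y)\}.
\end{align*}
For fixed $t$, the nondegenerate pieces form a decreasing chain. To see this, suppose that $R$ lies to the left of another tile $R'$, and mark the data of $R'$ with primes. For $y\in Y_t$ and $y'\in Y'_t$, we have $T(x_1,y)>t\ge T(x'_0,y')\ge T(x_1,y')$, so $y>y'$. Tiles separated by a horizontal line are handled in the same way.

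Write $t=t_R+z\sqrt{\mu(R)}$. By part 2 of Lemma \ref{tiles}, both sides of $R_t$ have length $\max\{0,\min(2z,2-2z)\}+o(1)$ in the rank coordinates of $R$. Moreover $R_t$ is empty outside a range of $t$ of length $(1+o(1))\sqrt{\mu(R)}$. Hence
\begin{equation}\label{coarea}
\int\sqrt{\mu(R_t)}\,dt=\big(\tfrac12+o(1)\big)\mu(R).
\end{equation}
Also, if $t$ is uniform in an interval whose length is bounded below, then the narrow tiles with nonempty pieces have expected total width $\sum_Ro(\mu(R))=o(1)$. The same holds for the $\nu$-measure of the $y$-projections of the short tiles with nonempty pieces. The function $T'$ gives increasing chains with the same properties.

We will twice combine two chains into a {\it wedge}. Suppose that an increasing chain lies above a decreasing chain, and that all their $x$-projections are disjoint. The rightmost member of the union is the highest or the lowest, so by induction the union is separable. Likewise, a decreasing chain to the left of an increasing chain forms a separable family with it if all the $y$-projections are disjoint. On the other hand, fix $a\le1/400$, and let $Z$ be a rectangle with sides $a$ and $2a$ at distance at least $1/4$ from the boundary. Lemma \ref{basic} gives
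\begin{equation}\label{domino}
V_{m^C}(Z)\le1.55a+o(1)\qquad\mbox{for every fixed }C.
\end{equation}

\begin{lemma}\label{someshort}
Let $Q$ be critical and let $\nu$ be as in Lemma \ref{tiles}. There is a decreasing chain with at most $m^3$ members and value $1-o(1)$, containing a subchain of value at least $1/2000$ whose $y$-projection has $\nu$-measure $o(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tiles}. Fix a rectangle $Z$ as in (\ref{domino}), of width $a$, so that it consists of an upper and a lower square. We first show that, for large $i$, the short tiles in $Z$ have mass at least $a^2/100$.

Suppose that this fails along a subsequence. In the lower square, the points within vertical distance $a/10$ of the decreasing diagonal form a band of area $0.19a^2$. The narrow tiles in this band have mass at least $0.18a^2-o(1)$, and the values of $T$ on them lie in an interval of length $a/10+o(1)$. Choose $t$ uniformly in this interval. By (\ref{coarea}), the pieces of these tiles form a decreasing chain of expected value at least $0.9a-o(1)$. Independently, use $T'$ to obtain an increasing chain in the upper square in the same way.

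For each chain, take the $x$-projections of the tiles it uses, triple them about their centers, and form their union. Both unions have expected length $o(1)$. Delete from each chain the pieces whose tiles project into the union belonging to the other chain. The $x$-marginal of $\mu$ is uniform, so the tiles projecting into a set have mass at most its length. By independence and (\ref{coarea}), the expected loss of value is $o(1)$. Of two overlapping intervals, the shorter lies in the triple of the longer, so the surviving pieces have disjoint $x$-projections. They form a wedge of expected value at least $1.8a-o(1)$, contrary to (\ref{domino}).

Now fix a small $w>0$, and use all the tiles in the band $|x+y-1|\le w$. With $a=w/2$, this band contains at least $1/(3a)$ disjoint rectangles $Z$ of the above kind, centered on the line $x+y=1$. Its short tiles therefore have mass at least $w/600$, while all its tiles have mass $2w-w^2+o(1)$. Choose $t$ uniformly in an interval of length $w+o(1)$ containing the values of $T$ on the band. By (\ref{coarea}), the chain of pieces has expected value $1-w/2+o(1)$, and the pieces of short tiles have expected value at least $1/1200-o(1)$. The $y$-projection of the latter has expected $\nu$-measure $o(1)$.

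Let $w\to0$ slowly. By tightness the value is always at most $1+o(1)$. So it is $1-o(1)$ with probability $1-o(1)$, and the short pieces have value at least $1/2000$ with probability bounded away from zero. Some $t$ meets all three requirements.
\end{proof}

\begin{lemma}\label{allshort}
Let $Q$ be critical and let $\nu$ be as in Lemma \ref{tiles}. There is a decreasing chain with $m^{O(1)}$ members and value at least $0.9$ whose $y$-projection has $\nu$-measure $o(1)$. There is also an increasing chain with these properties.
\end{lemma}

\begin{proof}
Put $\theta=1-1/2000$. We show by induction on $r$ that there is such a chain of value at least $1-\theta^r-o(1)$, with at most $m^{3r}$ members. The empty chain serves for $r=0$.

For the inductive step, take the chain from Lemma \ref{someshort} and keep its distinguished subchain, of value $z\ge1-\theta$. By part 3 of Lemma \ref{basic}, after discarding value $o(1)$ the other members are critical. Apply the inductive hypothesis inside each of them, with $\nu$ conditioned on its $y$-projection. (If that projection is $\nu$-null, keep the member.) The projections are disjoint, so the total $\nu$-measure of the new projections is $o(1)$. The value is at least
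$$
z+(1-z)(1-\theta^r)-o(1)\ge1-\theta^{r+1}-o(1).
$$
Take a fixed $r$ with $\theta^r<0.1$. Reflection in a vertical line gives the increasing chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gain}]
Suppose that $Q$ is critical. Let $a=1/400$, and let $Z$ be the central rectangle of width $2a$ made of a left square $Z_1$ and a right square $Z_2$. Both squares are critical and have mass $a^2+o(1)$.

By Lemma \ref{allshort}, $Z_1$ contains a decreasing chain $\cA$ of value at least $0.9a-o(1)$ whose $y$-projection $Y$ has length $o(1)$. Let $\nu$ be the probability measure that spreads weight proportional to $\sqrt{\mu(A)}$ uniformly over the projection of each $A\in\cA$. Let $\mu'$ be the restriction of $\mu$ to $Z_2$, with its density multiplied by $2^{-m}$ where $y\in Y$. Since $\mu'\le\mu$ and $\mu'(Z_2)=(1-o(1))\mu(Z_2)$, the measure $\mu'$ is critical. By Lemma \ref{allshort} again, $Z_2$ contains an increasing chain $\cB$ of $\mu'$-value at least $0.9a-o(1)$ whose $y$-projection has $\nu$-measure $o(1)$.

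From the $y$-projection of each member of $\cB$, trim away any projection of a member of $\cA$ that overlaps it without lying inside it. What remains is a rectangle, possibly empty. Only mass over $Y$ is removed, so the total loss of $\mu'$-value is at most $m^{O(1)}2^{-m/2}=o(1)$. Next, delete the members of $\cA$ whose projections lie inside the projection of a member of $\cB$. By the choice of $\nu$, this also loses value $o(1)$.

All the remaining $y$-projections are disjoint. We have found a wedge in $Z$ with $m^{O(1)}$ members and $\mu$-value at least $1.8a-o(1)$, which contradicts (\ref{domino}). Hence no critical sequence exists.
\end{proof}

\section{Concluding Remarks}

The constants in Theorems \ref{gain} and \ref{main} come from compactness, and we have no numerical values for them. The bounds in parts 2 and 3 of Theorem \ref{exponent} differ by the factor $e^{O(\sqrt{\log k})}$ inherited from (C). A proof that $\log N(\tau)=O(k^{1/4})$ would remove it, and would give universality up to length $c\log^4n$.

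Part 1 of Theorem \ref{exponent} connects a Ramsey exponent with an enumerative one. For example, Fox \cite{Fo} conjectures that $L(\tau)=k^{O(1)}$ when $\tau$ itself avoids a fixed pattern. This would give $\epsilon(\tau)=\Theta(1/\log k)$ for all simple patterns of that kind. It would also be interesting to determine $\epsilon(2413)$ exactly, and to extend Theorem \ref{main} to sets carrying three or more linear orders.

\end{document}
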